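# A short proof that Scott rank $\omega_1^{CK}$ does not imply categoricity of the computable infinitary theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison-Trainor, Igusa and Knight constructed a computable structure of Scott rank $\omega_1^{CK}$ whose computable infinitary theory is not $\aleph_0$-categorical. We give a short proof from textbook facts. The structure is an explicit forest of descending sequences in a Kleene–Brouwer order. Every cut in that order determines a tree, and exactly one cut determines a tree missing from the forest. That cut is not $\Sigma^1_1$, so no computable infinitary sentence detects the addition of the missing tree.

## 1. Introduction

**Theorem.** *There is a computable structure $M$ of Scott rank $\omega_1^{CK}$ whose computable infinitary theory is not $\aleph_0$-categorical. Moreover, the automorphism orbit of each tuple of $M$ is a computable set.*

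The first sentence is the main theorem of Harrison-Trainor, Igusa and Knight [HIK, Theorem 2.1]. The second is a by-product of our proof.

### Previous work

Makkai [Ma] constructed an arithmetical structure of Scott rank $\omega_1^{CK}$. Knight and Millar [KM] obtained a computable one, and Calvert, Knight and Millar [CKM] obtained a computable tree. The computable infinitary theories of these computable examples are $\aleph_0$-categorical (see [CGKM]). Millar and Sacks [MS] built a non-categorical example that is not hyperarithmetic, and asked for a computable one. This was supplied in [HIK].

In the later terminology of [AGHT], the theorem gives a computable structure of Scott complexity $\Pi_{\omega_1^{CK}+1}$. It appears in that form in the survey [HT], which also gives elementary proofs of several basic results on high Scott rank. I know of no proof of the theorem simpler than that of [HIK]. It is the only complete proof I have examined, and it is the basis of the comparison below.

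### What is new

The contribution is the construction and its verification.

| Task | In [HIK] | Here |
|---|---|---|
| Starting point | The tree of Scott rank $\omega_1^{CK}$ from [CKM], with approximations along a path through $\mathcal O$ | Any computable tree with a path but no hyperarithmetic path |
| Building $M$ | Barwise–Kreisel compactness, auxiliary sets $R_n$, an index tree, and an array of trees | A direct definition |
| Showing that the two models have the same theory | Two transfinite back-and-forth inductions | A $\Sigma^1_1$ formula with a unique solution |
| Bounding the Scott rank | Constructing infinitary definitions of the orbits | Isomorphism classes are intervals, so orbits are computable |

We compute no tree ranks or back-and-forth relations. We also do not assume that a computable structure of Scott rank $\omega_1^{CK}$ exists, so the argument reproves that result too.

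Several ideas are borrowed. The order we use is a pseudo-well-ordering in the sense of Harrison [Ha], and Lemma 1 is classical. Our trees $T_\sigma$ are a version of the thin, rank-homogeneous trees developed in [Ma, KM, CKM]. Obtaining the second model by adding one limiting component follows [HIK]. The equivalence of the two models rests on the classical argument that a $\Sigma^1_1$ singleton is hyperarithmetic.

### Background

We use Scott rank as defined in [HIK]. The rank of a tuple $\bar a$ is the least $\alpha$ such that its class under the symmetric back-and-forth relation $\sim^\alpha$ is its orbit. The rank of a structure is the least ordinal above the ranks of all its tuples.

We need only the following general facts; see [AK, Sa, N].

**(F1)** The hyperarithmetic sets are the $\Delta^1_1$ sets. Some computable subtree of $\omega^{<\omega}$ has an infinite path but no hyperarithmetic one. The Kleene–Brouwer order on a tree with no infinite path is a well-order.

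**(F2)** For a computable infinitary sentence $\varphi$, the statement "the structure with atomic diagram $X$ satisfies $\varphi$" is a $\Delta^1_1$ property of $X$.

**(F3)** A computable structure of computable Scott rank has a computable infinitary Scott sentence.

**(F4)** A computable structure in which each orbit is hyperarithmetic has Scott rank at most $\omega_1^{CK}$.

We recall the reason for (F4). By Nadel's theorem [N], each $\bar b$ outside the orbit of $\bar a$ satisfies $\bar a\not\sim^{|e|}\bar b$ for some $e\in\mathcal O$. This relation between $\bar b$ and $e$ is $\Pi^1_1$. As $\bar b$ ranges over a hyperarithmetic set, $\Pi^1_1$ uniformization and $\Sigma^1_1$ boundedness give one computable ordinal that works for all $\bar b$.

## 2. The construction

Fix a computable tree $S\subseteq\omega^{<\omega}$ with an infinite path but no hyperarithmetic one. Let $S_n$ be the set of its strings of length $n$. Give $S$ the Kleene–Brouwer order: $\tau<\sigma$ if $\tau$ properly extends $\sigma$, or if $\tau$ has the smaller entry at the first position where they differ. On each $S_n$ this is the lexicographic order, which is a well-order.

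Let $f$ be the leftmost path of $S$, and put $f_n=f{\restriction}n$. Then $f_0>f_1>\cdots$, and $f_0$ is the greatest element of $S$. Let
$$W=\{\sigma\in S:\ \sigma<f_n\text{ for all }n\}.$$

**Lemma 1.**

(a) *For $\sigma\in S_n$, we have $\sigma\in W$ if and only if $\sigma<f_n$.*

(b) *$W$ is well-ordered.*

(c) *$W$ is not $\Sigma^1_1$.*

*Proof.* (a) Both conditions say that $\sigma$ branches off to the left of $f$.

(b) Let $\sigma\in W$. The strings $\tau\le\sigma$ in $S$, together with the initial segments of $\sigma$, form a tree. A path through it would lie to the left of $f$, so there is none. Apply (F1).

(c) By (b) and the definition of $W$, a string is in $W$ exactly when no infinite descending sequence starts at it. So $W$ is $\Pi^1_1$. Also $W$ computes $f$, since $f(n)$ is the least $k$ with $f_n{}^\frown k\in S\setminus W$. If $W$ were $\Sigma^1_1$, then $f$ would be hyperarithmetic. ∎

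Our structures are labelled forests. The language has a parent function $p$, which fixes roots, and a unary predicate "has label $n$" for each $n\in\omega$. The *subtree at* a node consists of that node and its descendants, with their labels. The *immediate subtrees* of a tree are the subtrees at the children of its root.

**The trees $T_\sigma$.** For $\sigma\in S$, the nodes of $T_\sigma$ are the finite sequences $((\sigma_1,i_1),\dots,(\sigma_k,i_k))$ from $S\times\omega$ such that
$$\sigma>\sigma_1>\dots>\sigma_k\qquad\text{and}\qquad|\sigma_j|=|\sigma|+j\ \text{ for all }j.$$
The root is the empty sequence, and $p$ deletes the last pair. The *value* of a node is $\sigma_k$, or $\sigma$ in the case of the root. Its label is the length of its value. Values are not part of the structure.

Thus the root of $T_\sigma$ has label $|\sigma|$, and its immediate subtrees are $\omega$ copies of $T_\tau$ for each $\tau<\sigma$ of length $|\sigma|+1$.

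**The trees $B(C)$.** For $C\subseteq S$, the tree $B(C)$ has an unlabelled root, and its immediate subtrees are $\omega$ copies of $T_\tau$ for each $\tau\in C$. Write $B_\sigma=B(\{\tau\in S:\tau<\sigma\})$.

**The two models.** Let
$$M=\text{the disjoint union of $\omega$ copies of $B_\sigma$ for each }\sigma\in S,\qquad N=M\sqcup B(W).$$

The trees $T_\sigma$ are uniformly computable, and $B(C)$ is uniformly computable from $C$. In particular, $M$ is computable.

In all these trees, every isomorphism type of immediate subtree that occurs does so infinitely often. Therefore:

> $(*)$ Two of these trees are isomorphic if and only if their roots have the same label (or both have none) and their immediate subtrees realize the same set of isomorphism types.

For $B_\rho$, this set of types can only grow as $\rho$ increases in $S$. For $T_\rho$, it can only grow as $\rho$ increases in $S_n$. Therefore:

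> $(**)$ The set $\{\rho:B_\rho\cong B_\sigma\}$ is convex in $S$, and the set $\{\rho:T_\rho\cong T_\sigma\}$ is a convex subset of $S_{|\sigma|}$.

Note that a convex subset of a computable well-order is computable, because it is specified by at most two endpoints.

## 3. Exactly one cut is missing

A tree is *well-founded* if it has no infinite branch.

**Lemma 2.** *If $\sigma\in W$, then $T_\sigma$ is well-founded. If $\sigma\in S_n\setminus W$, then $T_\sigma\cong T_{f_n}$, and this tree is not well-founded.*

*Proof.* The first statement follows from Lemma 1(b). The sequence $f_n>f_{n+1}>\cdots$ gives an infinite branch of $T_{f_n}$.

If $\sigma\in S_n\setminus W$, then $\sigma\ge f_n$, so $f_{n+1}$ and all of $W$ lie below $\sigma$. Hence the children of any node with value in $S_n\setminus W$ consist of:

1. $\omega$ nodes of value $\tau$, for each $\tau\in S_{n+1}\cap W$;
2. $\omega$ nodes with values in $S_{n+1}\setminus W$.

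Now match the roots of $T_\sigma$ and $T_{f_n}$. Match their children of the first kind by a bijection that preserves values, and match the identical subtrees at those children. Match their children of the second kind by any bijection, and repeat the procedure on each of these pairs. After $\omega$ rounds we have an isomorphism. ∎

A *cut* is a downward closed proper subset of $(S,<)$, possibly empty. The cuts are linearly ordered by inclusion. They include $W$ and the sets $\{\tau:\tau<\sigma\}$.

**Lemma 3.** *For a cut $C$, let $K(C)=\{\rho\in S:B_\rho\cong B(C)\}$. If $C\ne W$, then $K(C)$ is nonempty and computable. The set $K(W)$ is empty.*

*Proof.* By Lemma 2, $B(C)$ is well-founded exactly when $C\subseteq W$. In particular, $B_\rho$ is well-founded exactly when $\rho\in W$.

*Case 1: $C\supsetneq W$.* The cut $C$ omits $f_0$ and contains some $f_m$, so there is a largest $n$ with $f_n\notin C$. By Lemma 1(a), $C$ meets $S_m\setminus W$ exactly when $f_m\in C$, that is, when $m>n$. By Lemma 2, the immediate subtrees of $B(C)$ are therefore, up to isomorphism,
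$$T_\tau\quad(\tau\in W)\qquad\text{and}\qquad T_{f_m}\quad(m>n).$$
By $(*)$, the number $n$ determines $B(C)$ up to isomorphism. Conversely, $B(C)$ determines $n$, because $n+1$ is the least root label of an ill-founded immediate subtree. Applying this also to the cuts $\{\tau:\tau<\rho\}$ with $\rho\notin W$, we get
$$K(C)=\{\rho:f_{n+1}<\rho\le f_n\}.$$
This set is nonempty and computable.

*Case 2: $C\subsetneq W$.* Let $\sigma$ be the least element of $W\setminus C$. Then $B(C)=B_\sigma$, so $\sigma\in K(C)$. The set
$$X=\{\tau\in S:\ T_\tau\cong T_\rho\text{ for some }\rho<\sigma\}$$
is $\Sigma^1_1$, and it is contained in $W$ by Lemma 2. By Lemma 1(c), there is some $\tau\in W\setminus X$. No immediate subtree of $B_\sigma$ is isomorphic to $T_\tau$, so
$$B(D)\not\cong B_\sigma\quad\text{for every cut $D$ containing }\tau.\tag{1}$$
Hence $K(C)$ is contained in the computable well-order $\{\rho:\rho\le\tau\}$. It is convex by $(**)$, so it is computable.

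*Case 3: $C=W$.* If $\sigma\in W$, then Case 2 applies to the cut below $\sigma$, and (1) with $D=W$ gives $B(W)\not\cong B_\sigma$. If $\sigma\notin W$, then $B(W)$ is well-founded and $B_\sigma$ is not. ∎

## 4. Proof of the theorem

Every component of $M$ is repeated infinitely often, and an isomorphism of forests maps components onto components. So Lemma 3 gives, for every cut $C$,
$$M\sqcup B(C)\cong M\iff C\ne W.\tag{2}$$

**The theory of $M$ is not $\aleph_0$-categorical.** By (2), the countable structure $N$ is not isomorphic to $M$. Suppose that a computable infinitary sentence $\varphi$ holds in $M$ and fails in $N$. By (2), $W$ is then the only cut $C$ for which $\varphi$ fails in $M\sqcup B(C)$. Hence
$$\tau\in W\iff\exists C\,\bigl[\,C\text{ is a cut},\ \tau\in C,\ \text{and }M\sqcup B(C)\not\models\varphi\,\bigr].$$
Being a cut is arithmetical, and the diagram of $M\sqcup B(C)$ is uniformly computable from $C$. By (F2), the right side is $\Sigma^1_1$. This contradicts Lemma 1(c). So $N$ satisfies the computable infinitary theory of $M$.

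**Each orbit of $M$ is computable.** Write $M_a$ for the subtree at $a$. For each fixed $a$, the set
$$E(a)=\{b\in M:M_b\cong M_a\}$$
is computable. If $a$ is a root, then $E(a)$ contains only roots, as these are the unlabelled nodes, and Lemma 3 applies. Otherwise $a$ has a value $\sigma$, and $E(a)$ consists of the non-roots with value in $\{\rho:T_\rho\cong T_\sigma\}$. By $(**)$, this last set is convex in the computable well-order $S_{|\sigma|}$, so it is computable.

Now fix a tuple $\bar a$. By adding ancestors and deleting repetitions, we may assume that it lists a finite set closed under $p$, without repetition. We claim that $\bar b$ is in the orbit of $\bar a$ exactly when
$$a_i\mapsto b_i\text{ is injective and commutes with }p,\quad\text{and}\quad b_i\in E(a_i)\text{ for all }i.\tag{3}$$
This is a computable condition on $\bar b$, and it is clearly necessary.

Suppose that (3) holds. The children of $a_i$ outside $\bar a$ and the children of $b_i$ outside $\bar b$ carry the same isomorphism types of subtrees, each infinitely often. So do the roots outside $\bar a$ and the roots outside $\bar b$. Match all these subtrees by isomorphisms. They partition $M\setminus\bar a$ and $M\setminus\bar b$ respectively, so together with $a_i\mapsto b_i$ they give an automorphism. This proves the claim.

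**The Scott rank of $M$ is $\omega_1^{CK}$.** Since each orbit is computable, the rank is at most $\omega_1^{CK}$ by (F4). If it were smaller, $M$ would have a computable infinitary Scott sentence by (F3). Then $N$ would satisfy that sentence, contradicting $N\not\cong M$. ∎
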